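\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dv}{\operatorname{div}_T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{\bf The spectrum of the basic Dirac operator on singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Habib--Richardson invariance theorem to singular Riemannian foliations, whose leaves need not be closed. Up to unitary equivalence, the basic Dirac operator depends only on the transverse geometry of the regular stratum. For spinors, and whenever the Weitzenb\"ock curvature is bounded below, a nontrivial basic Dirac operator is essentially self-adjoint if and only if no stratum has quotient codimension one. On a compact manifold its spectrum is then discrete and independent of the metric along the leaves. In the remaining case the same holds for the Friedrichs extension of its square.
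\end{abstract}

\section{Introduction and Results}

Let $(M,g)$ be a connected complete Riemannian manifold with a \emph{singular Riemannian foliation} $\F$. This is a partition into connected immersed submanifolds, the leaves, such that the smooth vector fields tangent to the leaves span their tangent spaces, and a geodesic orthogonal to one leaf is orthogonal to every leaf it meets \cite[Ch.~6]{Mo}. The orbits of a connected group of isometries are an example. We assume throughout that the leaves are relatively compact, which is automatic if $M$ is compact.

The \emph{strata} are the components of the sets on which the leaves have a given dimension. They are embedded submanifolds. The leaves of maximal dimension $p$ fill the regular stratum $M_0$, which is open, dense and connected. There $\F$ is a Riemannian foliation of codimension $q\geq1$, with normal bundle $Q$ and transversal scalar curvature ${\rm Scal}^\nabla$. A singular stratum $\Sigma$ with leaves of dimension $j$ has \emph{quotient codimension} \cite{LT}
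\[
k(\Sigma)=q-(\dim\Sigma-j)\geq1 .
\]
We call $\Sigma$ a \emph{boundary stratum} if $k(\Sigma)=1$.

For regular foliations of closed manifolds, the basic Dirac operator has discrete spectrum \cite{EK}, and Habib and Richardson \cite{HR} proved that this spectrum is the same for all bundle-like metrics with a given transverse metric. Gorokhovsky and Lott \cite{GL} constructed a self-adjoint transverse Dirac operator from the holonomy groupoid, again for regular foliations of closed manifolds. For compact group actions, an invariant operator on $M$ can be pushed down to the quotient \cite{BH,Or}, but in general this does not give the Dirac operator of the quotient. Dirac operators on singular spaces have been studied for cones \cite{Ch}, edges \cite{AG} and iterated cone-edge metrics \cite{HLV}; see \cite{Lo} for rough metrics. The result closest to ours is that of Albin and Gell-Redman \cite{AG}: on a spin edge space whose links have dimension at least two, nonnegative scalar curvature near the edge implies essential self-adjointness. These theorems on cones and edges prescribe the asymptotic form of the metric on a stratified space. In our setting the strata are nested to any depth, and the leaf space need not be Hausdorff, even locally.

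We next define the operator. Let $E\to M_0$ be a basic Clifford bundle: in each foliated chart, $E$ with its Hermitian metric, Clifford multiplication and connection $\nabla$ is pulled back from a Clifford bundle on the local quotient. Let $\Gamma_{b,c}(E)$ be the space of smooth basic (leafwise parallel) sections with compact support in $M_0$, and let $L^2_b(E)$ be its $L^2$-closure. Let $\kappa$ be the mean curvature form of the regular leaves and $\kappa_b=P_b\kappa$ its basic component (see Section \ref{sec:inv}). As in the regular case, the \emph{basic Dirac operator} is
\[
D_bs=\sum_{i=1}^q e_i\cdot\nabla_{e_i}s-\frac12\kappa_b^\sharp\cdot s,\qquad s\in\Gamma_{b,c}(E),
\]
where $\{e_i\}$ is a local orthonormal frame of $Q$. It is symmetric on $L^2_b(E)$. We write $D_{\min}$ for its closure and $D_{\max}$ for its adjoint.

If $T$ is a complete transversal of $\F|_{M_0}$, parallel transport along leafwise paths generates a pseudogroup of local automorphisms of the Clifford bundle $E|_T\to T$. We say that $(M,\F,g,E)$ and $(M',\F',g',E')$ are \emph{transversally equivalent} if, for suitable $T$ and $T'$, these pseudogroups are conjugate by an isomorphism of Clifford bundles with connection covering an isometry $T\to T'$. This identifies the basic sections of $E$ and $E'$. A change of $g$ that keeps the transverse metric is a special case, but $M$ and $M'$ may also have different dimensions. We prove

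\begin{thm}\label{inv}
If $(M,\F,g,E)$ and $(M',\F',g',E')$ are transversally equivalent, there is a smooth positive basic function $\alpha$ on $M_0$ such that $s\mapsto\alpha^{-1/2}s$ is a unitary map $L^2_b(E)\to L^2_b(E')$ taking $\Gamma_{b,c}(E)$ onto $\Gamma_{b,c}(E')$, and
\[
D_b'=\alpha^{-1/2}D_b\,\alpha^{1/2}.
\]
In particular, the self-adjoint extensions of $D_b$ and $D_b'$ correspond bijectively, and corresponding extensions are unitarily equivalent.
\end{thm}

The conjugation is that of \cite{HR}, and for regular foliations of closed manifolds the formulation is close to that of \cite{GL}. The main difficulty in the singular case lies elsewhere. The manifold $M_0$ is incomplete, and both $\kappa_b$ and the transverse curvature can be unbounded, so it is not clear that $D_b$ determines a spectrum at all. Let $R^E$ be the curvature of $E$, and consider the condition
\begin{itemize}
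\item[(C)] The Weitzenb\"ock term $\mathcal R=\sum_{i<j}e_i\cdot e_j\cdot R^E(e_i,e_j)$ is bounded below on $K\cap M_0$ for every compact $K\subset M$.
\end{itemize}
It is vacuous for regular foliations. For the spinor bundle of a transverse spin structure on $M_0$ it \emph{always holds}: there $\mathcal R=\frac14{\rm Scal}^\nabla$, and by O'Neill's formula the transverse sectional curvatures are at least those of $M$. It persists after twisting with a basic bundle of bounded curvature. Our main result is

\begin{thm}\label{main}
Assume that $E$ satisfies {\rm (C)} and that $L^2_b(E)\neq0$.
\begin{enumerate}
\item[(i)] $D_b$ is essentially self-adjoint if and only if $\F$ has no boundary stratum.
\item[(ii)] If $M$ is compact, the inclusion $\Dom D_{\min}\to L^2_b(E)$ is compact, whether or not there are boundary strata.
\end{enumerate}
Hence, if $M$ is compact and $\F$ has no boundary stratum, $D_b$ has a unique self-adjoint extension, and its spectrum is discrete. For every $\F$ on a compact manifold, the Friedrichs extension $D_{\max}D_{\min}$ of $D_b^2$ has discrete spectrum. These spectra, with multiplicities, are invariant under transverse equivalence, and so under every change of metric that keeps the transverse metric.
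\end{thm}

When $M_0=M$ is compact, the last statement contains \cite[Theorem 1.1]{HR}. Condition (C) cannot be dropped from (i) (see Example 1). The Friedrich-type estimate \cite{Fr} recorded in \cite{HR} also survives the singularities.

\begin{pro}\label{est}
Let $M$ be compact, let $\F$ have no boundary stratum, and let $E$ be the spinor bundle of a transverse spin structure on $M_0$, with $q\geq2$. Then every eigenvalue $\lambda$ of $D_{\min}$ satisfies
\[
\lambda^2\geq\frac{q}{4(q-1)}\inf_{M_0}{\rm Scal}^\nabla .
\]
In particular, $|\lambda|\geq q/2$ if $M$ has sectional curvature at least $1$.
\end{pro}

\section{Proof of Theorem \ref{inv}}\label{sec:inv}

Since $M$ is complete, the distance to a saturated set (a union of leaves) is constant on leaves. In particular, regular leaves have compact closures in $M_0$, and there are Lipschitz basic cutoff functions $f$ equal to $1$ near any given compact subset of $M_0$ and compactly supported in $M_0$. The mollifications $x\mapsto\int_{Q_x}f(\exp_xv)\rho_\epsilon(|v|)\,dv$ give smooth basic cutoffs, as one sees in a local quotient.

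Let $\widehat M\to M_0$ be the bundle of pairs consisting of an orthonormal frame of $Q$ and a unitary frame of $E$. Its structure group is $G={\rm O}(q)\times{\rm U}({\rm rank}\,E)$. The lifted foliation is transversally parallelizable and has compact leaf closures. Multiplying the parallelism by basic cutoffs gives complete vector fields, so this foliation is transversally complete. By Molino's theorem \cite[\S4.5]{Mo}, its leaf closures are the fibers of a $G$-equivariant fiber bundle $\widehat M\to W$ over a manifold $W$.

Basic sections of $E$, and of the tensor bundles of $Q$, are thus equivariant vector-valued functions on $W$, and compact supports correspond. The product of ${\rm dvol}_g$ and the normalized Haar measure pushes forward to a smooth positive $G$-invariant density $\mu$ on $W$, and $\int_{M_0}f\,{\rm dvol}_g=\int_Wf\,d\mu$ for basic $f$. The basic projection $P_b$ is the average over the compact fibers of $\widehat M\to W$. It preserves smoothness and compactness of supports, and is continuous on $H^1_{\rm loc}$.

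Let $\dv$ be the divergence on the local quotients. For a basic section $X$ of $Q$ we have $\operatorname{div}_MX=\dv X-\kappa(X)$. Hence
\begin{equation}\label{div}
\int_W\big(\dv X-\kappa_b(X)\big)\,d\mu=0\qquad\text{if $X$ is basic with compact support.}
\end{equation}

Now consider a transverse equivalence. The points of $W$ are the orbit closures of the pseudogroup acting on the frames over $T$, and the smooth functions on $W$ are the invariant smooth functions of these frames. So the equivalence identifies the $G$-manifolds $W$ and $W'$. It also identifies the operators $\dv$ and $\sum_i e_i\cdot\nabla_{e_i}$ on the two sides. We have $\mu'=\alpha\mu$ with $\alpha$ smooth, positive and $G$-invariant, so $\alpha$ is a basic function and $s\mapsto\alpha^{-1/2}s$ is unitary. Apply \eqref{div} to $\alpha X$ on $M_0$ and to $X$ on $M_0'$, and subtract:
\[
\int_W(\kappa_b'-\kappa_b+d\log\alpha)(X)\,\alpha\,d\mu=0 .
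\]
Taking for $X$ the dual of the form in parentheses, multiplied by a basic cutoff, we get $\kappa_b'=\kappa_b-d\log\alpha$. Therefore $D_b'=D_b+\frac12(d\log\alpha)\cdot{}=\alpha^{-1/2}D_b\,\alpha^{1/2}$.
\hfill$\square$

\section{Proof of Theorem \ref{main} and Proposition \ref{est}}

We remove the singular strata one dimension at a time. The tools are a Hardy inequality, weighted estimates in the manner of Agmon \cite{Ag}, and a radial form of the refined Kato inequality (compare \cite{CGH}). In quotient codimension three the Hardy constant is exactly critical, and the Kato gain supplies the missing margin.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Supports are closures in $M$. The letter $C$ denotes constants that do not depend on the parameter $\epsilon$.

\medskip
\noindent{\bf Integration by parts.} The form $\kappa_b$ is closed. This is due to \'Alvarez L\'opez \cite{Al} in the compact case, and here it follows from \eqref{div}. Indeed, let $\omega$ be a compactly supported basic $2$-form and $\delta_T$ the codifferential of the local quotients. Applying \eqref{div} to $\delta_T\omega$ gives $(\kappa_b,\delta_T\omega)=0$. Applying it to $\kappa_b\lrcorner\,\omega$, and using $\delta_T(\kappa_b\lrcorner\,\omega)=\langle d\kappa_b,\omega\rangle-\langle\kappa_b,\delta_T\omega\rangle$, then gives $(d\kappa_b,\omega)=0$. Take $\omega$ to be $d\kappa_b$ times a basic cutoff.

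Put $\tn=\nabla-\frac12\kappa_b$, the analogue of the twisted differential of \cite{HR} (see also \cite{Sl}). Then $D_b=\sum_i e_i\cdot\tn_{e_i}$. As $\tn$ is locally conjugate to $\nabla$ by a positive basic function, $D_b^2=-\operatorname{tr}\tn^2+\mathcal R$. By \eqref{div}, $D_b$ is symmetric, and for $\varphi\in\Gamma_{b,c}(E)$ and any smooth basic $X$ defined near its support,
\begin{align}
\int_{M_0}(\dv X)|\varphi|^2&=-2\re(\tn_X\varphi,\varphi),\label{parts}\\
\|D_b\varphi\|^2&=\|\tn\varphi\|^2+(\mathcal R\varphi,\varphi).\label{lich}
\end{align}

A basic $H^1$ section with compact support in $M_0$ is an $H^1$-limit of elements of $\Gamma_{b,c}(E)$: approximate it by smooth sections and apply $P_b$. So it lies in $\Dom D_{\min}$ and satisfies \eqref{parts} and \eqref{lich}. Moreover,
\begin{equation}\label{max}
\Dom D_{\max}=\{\psi\in L^2_b(E)\cap H^1_{\rm loc}(M_0):D_b\psi\in L^2\}.
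\end{equation}
The inclusion $\supset$ follows from this approximation. For the converse, extend $D_b$ to all sections by the same formula, and let $D^\dagger$ be the formal adjoint. For any test section $\varphi$, pairing with $\Gamma_{b,c}(E)$ shows that $P_bD^\dagger\varphi=D_bP_b\varphi$. So for $\psi\in\Dom D_{\max}$ we have $(\psi,D^\dagger\varphi)=(\psi,D_bP_b\varphi)=(D_{\max}\psi,\varphi)$. Thus $D_b\psi=D_{\max}\psi$ as distributions, and elliptic regularity on the local quotients gives $\psi\in H^1_{\rm loc}$.

It follows that bounded Lipschitz basic functions act continuously on $\Dom D_{\min}$ and on $\Dom D_{\max}$. By \eqref{lich} and (C), for every compact $K\subset M$,
\begin{equation}\label{gard}
\|\tn\varphi\|^2\leq\|D_b\varphi\|^2+C_K\|\varphi\|^2\qquad\text{if $\varphi\in\Dom D_{\min}$ is supported in $K$.}
\end{equation}

\medskip
\noindent{\bf Geometry near a stratum.} We use the following local model \cite[\S\S2.1, 2.3]{LT}. Near a point $x$ of a singular stratum $\Sigma$, the foliation is diffeomorphic to the product of a foliation of $T_x\Sigma$ by parallel affine subspaces and a foliation of the normal space of $\Sigma$. The latter has codimension $k(\Sigma)$. It is the cone over a singular Riemannian foliation of the unit sphere whose leaves all have positive dimension.

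\begin{lem}\label{two}
If $\F$ has no boundary stratum, then $k(\Sigma)\geq3$ for every singular stratum $\Sigma$.
\end{lem}

\noindent{\it Proof.} If $k(\Sigma)=2$, the foliation of the sphere has codimension one, and the sphere has dimension at least two. If this foliation were regular, its unit conormal would be a closed nowhere vanishing $1$-form on a compact simply connected manifold, which is impossible. So it has a singular stratum, necessarily of quotient codimension one. The local model then gives a boundary stratum of $\F$.\hfill$\square$

\medskip
Let $S_j$ be the closed set formed by the leaves of dimension at most $j$, and let $U_j=M\setminus S_{j-1}$. Thus $U_0=M$ and $U_p=M_0$. Fix $j<p$ and put
\[
r=\dist(\cdot,S_j),\qquad \nu=\operatorname{grad}r,\qquad \Delta_T=\dv\circ\operatorname{grad}.
\]
Near a stratum $\Sigma\subset S_j\cap U_j$, the basic function $r$ is the distance to $\Sigma$, and $r^2$ is smooth.

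\begin{lem}\label{lap}
Every point of $\Sigma$ has a neighborhood at whose regular points $\Delta_T(r^2/2)\geq k(\Sigma)-Cr$.
\end{lem}

\noindent{\it Proof.} Near the point, choose smooth orthonormal fields $V_1,\dots,V_j,Y_1,\dots,Y_m$ such that the $V_i$ are everywhere tangent to $\F$, and the $V_i$ and $Y_l$ together span $T\Sigma$ along $\Sigma$. Here $m=q-k(\Sigma)$. Along $\Sigma$, the Hessian of $r^2/2$ is the orthogonal projection onto the normal space. Hence
\[
\operatorname{Hess}(r^2/2)=g-\sum_i V_i^\flat\otimes V_i^\flat-\sum_l Y_l^\flat\otimes Y_l^\flat+O(r).
\]
On a basic function, $\Delta_T$ is the trace of the Hessian over $Q$. Since $Q\perp V_i$, this trace is at least $q-m-Cr$.\hfill$\square$

\medskip
Given a nonempty compact saturated set $Z\subset S_j\cap U_j$, we work in $\Omega=\{\dist(\cdot,Z)<\rho\}$. We take $\rho$ so small that $\overline\Omega\subset U_j$, that $r^2$ is smooth on $\Omega$, and that Lemma \ref{lap} holds on $\Omega$, with a single constant and with the least $k(\Sigma)$ among the strata meeting $Z$. Note that $r<\rho$ on $\Omega$. A \emph{cutoff in $\Omega$} is a Lipschitz function of $\dist(\cdot,Z)$ with values in $[0,1]$ and compact support in $\Omega$. We also fix a smooth function $\chi:\R\to[0,1]$ that vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$, and put $\chi_\epsilon=\chi(r/\epsilon)$.

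\medskip
\noindent{\bf Compactness.} Let $\varrho=\sqrt{r^2+\epsilon^2}$ and $X=\operatorname{grad}\varrho$. Then $|X|\leq1$, and since $k(\Sigma)\geq1$,
\[
\dv X=\frac{\Delta_T(r^2/2)}{\varrho}-\frac{r^2}{\varrho^3}\geq\frac{\epsilon^2}{\varrho^3}-C\qquad\text{on }\Omega\cap M_0 .
\]
On $\{r\leq\epsilon\}$ we have $\epsilon^2/\varrho^3\geq1/(3\epsilon)$. So \eqref{parts} and \eqref{gard} give
\begin{equation}\label{mass}
\int_{\{r\leq\epsilon\}}|\varphi|^2\leq C\epsilon\big(\|D_b\varphi\|^2+\|\varphi\|^2\big)
\end{equation}
for all $\varphi\in\Dom D_{\min}$ supported in $\Omega$.

We show by downward induction on $j$ that a bounded subset $B$ of $\Dom D_{\min}$, whose elements are supported in a fixed compact saturated set $K\subset U_j$, is precompact in $L^2$. For $j=p$ this is \eqref{gard} and Rellich's lemma. For $j<p$, we may assume that $Z=K\cap S_j$ is nonempty. Take a cutoff $\zeta$ in $\Omega$ equal to $1$ near $Z$. By induction, $(1-\zeta)B$ and $\chi_\epsilon\zeta B$ are precompact. By \eqref{mass}, $(1-\chi_\epsilon)\zeta B$ lies in an $L^2$-ball of radius $C\sqrt\epsilon$. So $B$ is precompact. The case $j=0$, $K=M$ proves (ii).

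\medskip
\noindent{\bf Essential self-adjointness.} Suppose that there is no boundary stratum. We prove by downward induction on $j$:
\begin{itemize}
\item[$(A_j)$] Every $\psi\in\Dom D_{\max}$ with compact support in $U_j$ lies in $\Dom D_{\min}$.
\end{itemize}
Statement $(A_p)$ follows from \eqref{max}. Statement $(A_0)$ gives $D_{\max}=D_{\min}$. Indeed, for a fixed leaf $L$, the basic functions $1-\chi(\dist(\cdot,L)/R)$ have compact support by completeness, tend to $1$ as $R\to\infty$, and have gradients $O(1/R)$.

Assume $(A_{j+1})$, and let $\psi$ be as in $(A_j)$. We may assume that $Z=\operatorname{supp}\psi\cap S_j$ is nonempty. Choose $c<\frac12$ with $c\,(1+\sqrt{1+1/q})>1$. We can then choose $a$ with
\begin{equation}\label{par}
0<a<c,\qquad b:=1-a<c\sqrt{1+1/q}.
\end{equation}
By Lemmas \ref{two} and \ref{lap}, if $\rho$ is small enough, then on $\Omega\cap M_0$
\[
\dv(\nu/r)=\frac{\Delta_T(r^2/2)-2}{r^2}\geq\frac{1-Cr}{r^2}\geq\frac{2c}{r^2}.
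\]
Together with \eqref{parts} and \eqref{gard}, this shows that every $v\in\Dom D_{\min}$ supported in $\Omega$ has $v/r\in L^2$ and satisfies the Hardy inequality
\begin{equation}\label{hardy}
c\,\|v/r\|^2\leq-\re(\tn_\nu v,v/r),\qquad\text{hence}\qquad c\,\|v/r\|\leq\|\tn_\nu v\| .
\end{equation}

\begin{lem}\label{gain}
If $w\in\Dom D_{\max}$ has compact support in $\Omega$ and $r^{-a}w\in L^2$, then $w\in\Dom D_{\min}$.
\end{lem}

\noindent{\it Proof.} First let $v\in\Dom D_{\max}$ have compact support in $\Omega$ and satisfy $v/r\in L^2$. Then $\chi_\epsilon v\in\Dom D_{\min}$ by $(A_{j+1})$. Since $|d\chi_\epsilon|\leq C/r$ and $d\chi_\epsilon$ is supported in $\{r\leq\epsilon\}$, we have $\chi_\epsilon v\to v$ in the graph norm. So $v\in\Dom D_{\min}$. It therefore suffices to prove that $w/r\in L^2$.

Let $f=\min\{1,(r/\epsilon)^b\}$, so that $0\leq f'\leq bf/r$, and let $v=fw$. As $f/r\leq\epsilon^{-b}r^{-a}$, the number $N=\|v/r\|$ is finite, and
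\begin{equation}\label{up}
\|D_bv\|\leq bN+\|D_bw\| .
\end{equation}
By \eqref{max} and the first paragraph, $v\in\Dom D_{\min}$. Then \eqref{hardy} gives $\|\tn_\nu v\|\geq cN$. It also gives
\[
-\re(f\tn_\nu w,v/r)=-\re(\tn_\nu v,v/r)+\int_{M_0}\frac{ff'}{r}|w|^2\geq cN^2,
\]
so that $\|f\tn_\nu w\|\geq cN$ as well.

Choose the frame so that $e_1=\nu$. Then $\nu\cdot\tn_\nu w=D_bw-\sum_{i\geq2}e_i\cdot\tn_{e_i}w$, and the Cauchy--Schwarz inequality yields
\[
\frac1q|\tn_\nu w|^2\leq|D_bw|^2+\sum_{i\geq2}|\tn_{e_i}w|^2 .
\]
Since $\tn_{e_i}v=f\tn_{e_i}w$ for $i\geq2$, we obtain
\[
\|\tn v\|^2\geq\|\tn_\nu v\|^2+\frac1q\|f\tn_\nu w\|^2-\|D_bw\|^2\geq c^2\Big(1+\frac1q\Big)N^2-\|D_bw\|^2 .
\]
With \eqref{gard} and \eqref{up}, this gives $c^2(1+1/q)N^2\leq(bN+C)^2+C$. By \eqref{par}, $N$ is bounded independently of $\epsilon$. Letting $\epsilon\to0$, we get $w/r\in L^2$.\hfill$\square$

\medskip
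Let $A=D_{\min}+i$. This operator is closed and bounded below, so it has closed range, and $A^*A=D_{\max}D_{\min}+1$ is invertible.

\begin{lem}\label{res}
Let $\eta\in\Gamma_{b,c}(E)$ and $u=A(A^*A)^{-1}\eta$. Then $\zeta u\in\Dom D_{\min}$ for every cutoff $\zeta$ in $\Omega$.
\end{lem}

\noindent{\it Proof.} Put $\varphi=(A^*A)^{-1}\eta\in\Dom D_{\min}$. Applying \eqref{hardy} to $\varphi$ times a larger cutoff, we see that $\varphi/r$, and hence $r^{-a}\varphi$, is square integrable on $\operatorname{supp}\zeta$. Let $f=\zeta\,(r+\epsilon)^{-a}$ and $N=\|f\varphi/r\|$. Then
\[
\|f\varphi\|\leq C,\qquad\|f\eta\|\leq C,\qquad\|df\cdot\varphi\|\leq aN+C .
\]
Pair the equation $D_{\max}D_{\min}\varphi+\varphi=\eta$ with $f^2\varphi\in\Dom D_{\min}$. Since $\re(D_b\varphi,D_b(f^2\varphi))=\|D_b(f\varphi)\|^2-\|df\cdot\varphi\|^2$, we find
\[
\|D_b(f\varphi)\|^2\leq\|df\cdot\varphi\|^2+\re(f\eta,f\varphi)\leq(aN+C)^2+C .
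\]
On the other hand, $c^2N^2\leq\|D_b(f\varphi)\|^2+C$ by \eqref{hardy} and \eqref{gard}. As $a<c$, the number $N$ is bounded independently of $\epsilon$, and so is $\|fD_b\varphi\|\leq\|D_b(f\varphi)\|+\|df\cdot\varphi\|$. Letting $\epsilon\to0$ gives $r^{-a}\zeta u\in L^2$. Since $u\in\Dom A^*=\Dom D_{\max}$, Lemma \ref{gain} applies to $\zeta u$.\hfill$\square$

\medskip
We now prove $(A_j)$ by duality. By $(A_{j+1})$, we may multiply $\psi$ by a cutoff equal to $1$ near $Z$, and so assume that it has compact support in $\Omega$. Decompose
\[
\xi:=(D_{\max}+i)\psi=A\psi'+\xi_0,\qquad\psi'\in\Dom D_{\min},\quad\xi_0\perp\operatorname{Ran}A .
\]
Let $\eta$ and $u$ be as in Lemma \ref{res}, so that $u\in\operatorname{Ran}A$ and $(D_{\max}-i)u=A^*u=\eta$. Let $\zeta$ be a cutoff in $\Omega$ equal to $1$ near $\operatorname{supp}\psi$. Since $\zeta u\in\Dom D_{\min}$,
\[
(\psi,\eta)=(\psi,(D_{\min}-i)(\zeta u))=(\xi,\zeta u)=(\xi,u)=(A\psi',u)=(\psi',\eta).
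\]
As $\eta\in\Gamma_{b,c}(E)$ is arbitrary, $\psi=\psi'\in\Dom D_{\min}$. This completes the induction.

\medskip
\noindent{\bf Boundary strata.} Conversely, let $\Sigma$ be a boundary stratum, and let $Z$ be the closure of one of its leaves. By the local model, $\Omega\setminus\Sigma\subset M_0$ when $\rho$ is small. The foot point projection $\pi$ onto $\Sigma$ maps leaves into leaves, by Molino's homothety lemma (\cite[Ch.~6]{Mo}, \cite[\S1.4]{RSW}). So for small $r_0$, the set
\[
V=\{x\in\Omega:0<r(x)<r_0,\ \dist(\pi(x),Z)<r_0\}
\]
is open and saturated, has compact closure in $\Omega$, and is a union of segments normal to $\Sigma$.

If $y^1,\dots,y^{q-1}$ are local transverse coordinates for $\F|_\Sigma$, then $r$ and the $y^l\circ\pi$ are transverse coordinates on $V$. The transverse metric is $dr^2+g_r$, where the inverse matrix of $g_r$ has entries $g(d(y^l\circ\pi),d(y^m\circ\pi))$. Evaluating these along normal segments shows that $g_r$ is smooth and positive definite up to $r=0$. Hence $\Delta_Tr$ and the transverse curvature are bounded on $V$.

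The curvature $R^E$ is bounded on $V$ too. To see this, write $\mathcal R=\frac14{\rm Scal}^\nabla+\sum_{l<m}e_l\cdot e_m\cdot F_{lm}$, where the twisting curvature $F$ commutes with Clifford multiplication \cite[Ch.~3]{BGV}. Conjugation by $e_i$ changes the sign of the summand $e_l\cdot e_m\cdot F_{lm}$ if $i\in\{l,m\}$, and fixes it otherwise. So the sum is traceless. Being Hermitian and bounded below by (C), it is bounded. Each summand is an average of signed conjugates of the sum, so $F$ is bounded, and hence so is $R^E$.

Next, there is a nonzero $s\in\Gamma_{b,c}(E)$ supported in $V$. Indeed, $W/G$ is connected, so the principal orbits form an open dense subset of $W$ and have conjugate isotropy groups. As $L^2_b(E)\neq0$, these groups have nonzero fixed vectors in the representation defining $E$. The slice theorem then gives a nonzero equivariant function supported near any principal orbit.

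Fix $t_0$ such that $s$ does not vanish identically on $\{r=t_0\}$. Extend its restriction to this level to a basic section $\sigma_0$ on $V$ with $\nabla_\nu\sigma_0=0$. Since $\nabla_\nu\nabla_{\partial/\partial y^l}\sigma_0=R^E(\nu,\partial/\partial y^l)\sigma_0$, both $\sigma_0$ and $\nabla\sigma_0$ are bounded. Let $h>0$ be the basic function with $\nu(\log h)=\frac12\kappa_b(\nu)$ and $h=1$ on $\{r=t_0\}$. The form $\theta=d\log h-\frac12\kappa_b$ is closed and vanishes on $\nu$. Its coefficients are therefore independent of $r$, and it is bounded where $\sigma_0$ is supported. For $\sigma=h\sigma_0$ we have $\tn\sigma=h(\nabla\sigma_0+\theta\otimes\sigma_0)$, and so
\[
\tn_\nu\sigma=0,\qquad|\sigma|+|\tn\sigma|\leq C\beta h .
\]
Here $\beta\geq0$ is obtained from a smooth basic function with compact support in $V$, equal to $1$ on $\operatorname{supp}s$, by restricting it to $\{r=t_0\}$ and extending it constantly along the segments.

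Let $\tau$ be either $\sigma$ or the function $\beta h$, and put $I(t)=\int_{V\cap\{r=t\}}|\tau|^2$. In both cases $\nu(|\tau|^2)=\kappa_b(\nu)|\tau|^2$. Applying \eqref{div} to $|\tau|^2\nu$ times test functions of $r$ gives $I'(t)=\int_{V\cap\{r=t\}}(\Delta_Tr)|\tau|^2$. Thus $|I'|\leq CI$, and $I$ lies between two positive constants on $(0,r_0)$. Consequently $\psi=(1-\chi_{r_0/2})\sigma$, extended by zero, lies in $\Dom D_{\max}$ and satisfies $\int_{\{r\leq\epsilon\}}|\psi|^2\geq\epsilon/C$ for small $\epsilon$.

However, an element of $\Dom D_{\min}$ with compact support in $\Omega$ is a graph limit of sections supported in $\Omega$ that vanish near $\Sigma$. By \eqref{mass}, its mass on $\{r\leq\epsilon\}$ is $o(\epsilon)$. Hence $\psi\notin\Dom D_{\min}$, which proves (i). The last assertions of Theorem \ref{main} follow from (i), (ii) and Theorem \ref{inv}.
\hfill$\square$

\medskip
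For Proposition \ref{est}, combine \eqref{lich} with $|D_b\varphi|^2\leq q|\tn\varphi|^2$ to get
\[
\Big(1-\frac1q\Big)\|D_b\varphi\|^2\geq\frac14\inf_{M_0}{\rm Scal}^\nabla\,\|\varphi\|^2
\]
on $\Gamma_{b,c}(E)$, and hence on $\Dom D_{\min}$. If $M$ has sectional curvature at least $1$, O'Neill's formula gives ${\rm Scal}^\nabla\geq q(q-1)$.
\hfill$\square$

\medskip
\noindent{\bf Remark.} If the leaves are compact, $M_0/\F$ is a Riemannian orbifold. When $E$ is pulled back from it, $D_b$ is conjugate to the orbifold Dirac operator, by the square root of the leaf volume counted with holonomy multiplicity. Theorem \ref{main} thus decides when the spin Dirac operator on the regular part of an orbit space $M/H$ is essentially self-adjoint, for any compact connected group $H$ of isometries.

\medskip
\noindent{\bf Example 1.} Let the circle act on $\s^4\subset\C^2\times\R$ by scalar multiplication on $\C^2$. The two poles are strata of quotient codimension $3$. The regular quotient is $(0,\pi)\times\s^2$ with the metric $dr^2+\frac14\sin^2r\,g_{\s^2}$, and ${\rm Scal}^\nabla=6+6/\sin^2r$ is unbounded. On spinors, $D_b$ is essentially self-adjoint with discrete spectrum, and $\lambda^2\geq\frac92$.

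Now twist by the pullback of a line bundle of degree one on $\s^2$. Its curvature grows like $r^{-2}$. The twisted Dirac operator of $\s^2$ has a nonzero harmonic spinor $\sigma$ of pure chirality. On sections $f(r)\sigma/\sin r$, whose norm is proportional to that of $f$ in $L^2(0,\pi)$, the Dirac operator of the quotient acts by $f\mapsto\pm if'$. The choice $f=e^r$ gives an $L^2$ eigensection with a nonreal eigenvalue. So $D_b$ is not essentially self-adjoint, although there is no boundary stratum.

\medskip
\noindent{\bf Example 2.} For the foliation of $\s^2$ by parallels, the poles are boundary strata, and $D_b$ is unitarily equivalent to $i\,d/dr$ on $C_c^\infty(0,\pi)$. Its self-adjoint extensions have the spectra $t+2\Z$, for all $t\in\R$. So $D_b$ has no intrinsic spectrum, while $D_{\max}D_{\min}$ has spectrum $\{m^2:m\geq1\}$ for every admissible metric with this transverse metric.

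\section{Remarks about the basic Laplacian}

For $E=\bigwedge^*Q^*\otimes\C$ we have $D_b=\widetilde d+\widetilde\delta_b$, where $\widetilde d=d-\frac12\kappa_b\wedge$ is the twisted differential of \cite{HR,HR2}. The unitary map of Theorem \ref{inv} preserves degrees and intertwines the operators $\widetilde d$. Thus, on a singular Riemannian foliation, the minimal and maximal closed extensions of $\widetilde d$ and their Laplacians depend only on the transverse geometry, up to unitary equivalence.

On basic functions, the proof of Theorem \ref{main}(ii) applies with $\widetilde d$ in place of $\tn$, and needs no curvature hypothesis. So the Friedrichs extension of $\widetilde\delta_b\widetilde d$ on functions has discrete spectrum for every singular Riemannian foliation of a compact manifold, and this spectrum is a transverse invariant. On forms of higher degree, the Weitzenb\"ock term is not controlled by a lower bound on the sectional curvature, and we make no claim of discreteness unless (C) holds.

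\end{document}
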